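\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lloc}{L_{1,\mathrm{loc}}}

\begin{document}

\title{Almost contractive projections in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lipschitz-free space over a strictly convex space of
finite dimension $d\ge2$ has no monotone Schauder basis. In fact it fails
the $\pi_\lambda$-property for some $\lambda>1$, and so does the free space
over each of its subsets of positive measure.
\end{abstract}

\maketitle

This paper concerns finite rank projections of norm close to one in the
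Lipschitz-free space $\F(E)$ over a finite-dimensional real normed space $E$.
A Banach space has the \emph{$\pi_\lambda$-property} if its identity is a
strong limit of a net of finite rank projections of norm at most $\lambda$
(cf.~\cite{Cas}). A space with a Schauder basis, or a finite-dimensional
decomposition (FDD), of constant $\lambda$ has this property. The basis or
FDD is \emph{monotone} if $\lambda=1$.

Godefroy and Kalton \cite{GK} proved that $\F(E)$ has the metric approximation
property whatever the norm of $E$. Perneck\'a and Smith \cite{PS} proved
the same for compact convex subsets of $E$. Borel-Mathurin \cite{BM} found an
FDD of $\F(E)$. Lancien and Perneck\'a \cite{LP} found a monotone FDD of
$\F(\ell_1^d)$, and H\'ajek and Perneck\'a \cite{HP} refined it to a Schauder
basis. Thus $\F(E)$ always has a basis. The isometric construction depends on
the $\ell_1$-norm, however, and these works leave open whether a monotone
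basis or FDD exists for every norm, in particular for the Euclidean one.
The closest negative results known to us are those of Novotn\'y \cite{N}.
They concern discrete sets and bases given by retractions.

Here we answer this question in the negative. No assumption is made on the
form of the projections, and they need not commute.

For background on free spaces see \cite{GK,W}. For Alexandrov's theorem and
the Vitali covering lemma see \cite{EG}.

The argument runs as follows. An almost contractive operator $T$ on Lipschitz
functions which almost fixes the linear ones must act on the derivative in
each extreme direction by averaging. These averages have to fit together into
a gradient. This forces $I-T$ to be small in a strong sense at every scale
at which it is small in a weak sense. If $T$ has finite rank, there is a
largest scale at which $I-T$ has a prescribed small size. At that scale the
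identity $(I-T)^2=I-T$ cannot hold.

We identify $\F(E)^*$ with the space $\Lip(E)$ of Lipschitz functions modulo
constants, and write $\|g\|$ for the Lipschitz constant of $g$. We need two
known facts.

\begin{prop}\label{known}
Let $E=(\R^d,\|\cdot\|)$.
\begin{itemize}
\item[(a)] $($\cite{CKK}$)$ The formula
$\langle g,[b]\rangle=\int\nabla g\cdot b$ defines a metric quotient map
$b\mapsto[b]$ of $L_1(\R^d;E)$ onto $\F(E)$.
\item[(b)] $($\cite[Proposition 2.3]{LP}$)$ There is a constant $K=K(E)$ such
that for every closed $M\subset E$ containing $0$ there is a projection of
norm at most $K$ from $\F(E)$ onto its subspace $\F(M)$.
\end{itemize}
\end{prop}

Part (b) is stated in \cite{LP} for the Euclidean norm, and the general case
follows by equivalence of norms. Our result is the following.

\begin{thm}\label{main}
Let $E$ be a real normed space of finite dimension $d\ge2$. Suppose that its
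unit sphere has a nonempty relatively open subset $V$ consisting of extreme
points of the unit ball. Then there is $\lambda=\lambda(E)>1$ such that
$\F(M)$ fails the $\pi_\lambda$-property for every closed $M\subset E$ of
positive Lebesgue measure.

In particular $\F(\ell_p^d)$, $1<p<\infty$, $d\ge2$, has no monotone Schauder
basis and no monotone FDD.
\end{thm}

Fix such $E$ and $V$. We write $|\cdot|$ for the Euclidean norm and for
Lebesgue outer measure, $B(x,r)$ for open Euclidean balls, and $B_r=B(0,r)$.
The letters $C,c$ denote positive constants which depend only on $E$ unless
stated otherwise. Fix also a probability density $\zeta\in C_c^\infty(B_1)$.

By an \emph{operator} we mean the adjoint $T=P^*$ of a finite rank map $P$ on
$\F(E)$ with $\|P\|\le2K$. Writing $Tg=\sum_k\langle g,\mu_k\rangle u_k$, we
see that for a.e.\ $x$ all the functions $Tg$ are differentiable at $x$. Let
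$\ell_1,\dots,\ell_d$ be the coordinate functions, and put
\[
N_T(x)=\sup_{\|g\|\le1}\|\nabla Tg(x)\|_{E^*},\qquad
\omega_T=(N_T-1)_++\sum_{i=1}^d|\nabla(T\ell_i-\ell_i)|.
\]
A sequence of operators $(T_n)$ is \emph{admissible} if $\omega_{T_n}\to0$ in
$\Lloc$. Our first lemma is an argument of Korovkin type.

\begin{lem}\label{kernel}
Let $(T_n)$ be operators such that $(N_{T_n}-1)_+\to0$ in $\Lloc$ and
$\nabla T_n\ell\to\nabla\ell$ weak$^*$ for every linear $\ell$. Let $v\in V$.
Then there are absolutely continuous probability measures $\rho^v_{n,x}$ on
$\R^d$, depending measurably on $x$, and uniformly bounded functions
$\alpha_n\to0$ in $\Lloc$, such that for a.e.\ $x$ and all $g\in\Lip(E)$
\begin{equation}\label{av}
\Big|\partial_vT_ng(x)-\int\partial_vg\,d\rho^v_{n,x}\Big|\le\alpha_n(x)\|g\|.
\end{equation}
Moreover, $(T_n)$ is admissible.
\end{lem}

\begin{proof}
The functional $g\mapsto\partial_vT_ng(x)$ is an element $m_x$ of the range of
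$P_n$, and $\|m_x\|\le N_{T_n}(x)$. Approximating $x\mapsto m_x$ by a simple
function and using Proposition~\ref{known}(a), we find nonzero
$b_x\in L_1(\R^d;E)$, measurable in $x$, with
\[
\|m_x-[b_x]\|\le1/n,\qquad a_n(x):=\|b_x\|_1\le N_{T_n}(x)+2/n.
\]
Let $\ell$ be linear with $\|\ell\|=\ell(v)=1$, and put
$a_n'(x)=\int\ell(b_x(y))\,dy$. Then $a_n'\le a_n$ and
$|a_n'-\partial_vT_n\ell|\le1/n$. So $a_n'\to1$ weak$^*$, while
$(a_n-1)_+\to0$ in $\Lloc$. It follows that $a_n-a_n'\to0$ and $a_n\to1$ in
$\Lloc$.

Since $V$ contains no segment, $v$ is the only unit vector at which $\ell=1$.
By compactness, for every $\tau>0$ there is $C_\tau$ such that
\[
\big\|z-\|z\|v\big\|\le\tau\|z\|+C_\tau(\|z\|-\ell(z)),\qquad z\in E.
\]
Let $\rho^v_{n,x}$ have the density $\rho(y)=\|b_x(y)\|/a_n(x)$, and put
$\alpha_n(x)=\|m_x-[\rho v]\|$. Then \eqref{av} holds, and
\[
\alpha_n\le 1/n+\tau a_n+C_\tau(a_n-a_n')+|a_n-1|.
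\]
Hence $\alpha_n\to0$ in $\Lloc$. Admissibility follows by applying \eqref{av}
to linear $g$, because $V$ spans $E$.
\end{proof}

The measures $\rho^v_{n,x}$ may concentrate on very thin sets. The next two
lemmas show that, even so, the operators are insensitive to changes of a
function on a set of small measure. The first is an estimate of
Aleksandrov--Bakelman--Pucci type. We recall a statement of this kind from
recent work of De Philippis, Gennaioli, Pigati and Rindler, and claim no
novelty for it. A full proof is included.

\begin{lem}\label{abp}
Let $S\subset\R^d$ be bounded, open and nonempty, with $\gamma=|S|^{1/d}\le1$.
There is a function $u\in C^{1,1}(\R^d)$ such that $0\le D^2u\le I$ a.e.,
$\tr D^2u\ge1$ a.e.\ on $S$, and $|\nabla u(x)|\le C\gamma(1+|x|)$ for all $x$.
\end{lem}

\begin{proof}
Let $S'$ be open with $\overline{S'}\subset S$. It suffices to get
$\tr D^2u\ge1$ on $S'$, since we can then let $S'$ exhaust $S$ and pass to a
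locally uniform limit.

Put $q_0(x)=\gamma|x|^2/2$. Let $\mathcal W$ be the family of convex functions
$w\le q_0$ on $\R^d$ such that $w-|x|^2/(2d)$ is subharmonic in $S'$. It
contains a function $w_0$ of linear growth which equals $|x|^2/2$ minus a
constant near $\overline S$. It also contains $\max(w_0,q_0-L)$ for large $L$.
Thus $u=\sup\mathcal W$ belongs to $\mathcal W$, and $q_0-L\le u\le q_0$.

Suppose that a quadratic polynomial $q$ with $D^2q>0$ touches $u$ locally from
below at $x_0$. We claim that
\begin{equation}\label{touch}
\text{either }\ u(x_0)=q_0(x_0),\quad\text{or }\ x_0\in\overline{S'}\
\text{ and }\ \tr D^2q\le1.
\end{equation}
Otherwise, for small $t,\epsilon>0$, we could replace $u$ on $B(x_0,t)$ by
$\max\{u,\,q+\epsilon(t^2/2-|x-x_0|^2)\}$ and obtain a larger member of
$\mathcal W$. In both cases of \eqref{touch} we have $D^2q\le I$.

The Legendre transform $u^*$ is finite everywhere. If a quadratic polynomial
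$Q$ with $D^2Q>0$ touches $u^*$ locally from above at $p$, then $Q^*$ touches
$u$ locally from below at $\nabla Q(p)=\nabla u^*(p)$. Hence $D^2Q\ge I$. The
same then holds for every quadratic polynomial touching $u^*$ from above, as
one sees by adding a small multiple of $|\cdot-p|^2$. A continuous function is
convex if all quadratic polynomials which touch it locally from above are
convex (see \cite{ALL}). Therefore $u^*-|p|^2/2$ is convex. This means that
$u\in C^{1,1}$ and $0\le D^2u\le I$.

Let $m=-u(0)\ge0$, so that $u^*\ge m$. By Alexandrov's theorem, a.e.\ $p$
admits a polynomial $Q$ as above. Then $x_0=\nabla u^*(p)$ satisfies
\eqref{touch}, and $\nabla u(x_0)=p$. If $u(x_0)=q_0(x_0)$, then
$p=\gamma x_0$ and $m\le u^*(p)=|p|^2/(2\gamma)$. So a.e.\ $p$ with
$|p|^2<2\gamma m$ lies in $\nabla u(\overline{S'})$. This set has measure at
most $|S|=\gamma^d$, because $\nabla u$ is $1$-Lipschitz. Hence
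$m\le C\gamma$. By convexity, $-2m-q_0\le u\le q_0$, and the bound on
$\nabla u$ follows.
\end{proof}

The idea of splitting a small set according to directions, used in the next
proof, is due to Alberti, Cs\"ornyei and Preiss \cite{ACP}; cf.\ also
\cite{DR}.

\begin{lem}\label{ac}
Let $T_n=P_n^*$ be admissible, with $P_n\to I$ strongly. Let $g_n$ be
functions with $\sup\|g_n\|<\infty$ such that $|\{g_n\ne0\}\cap B_R|\to0$ for
every $R$. Then $\nabla T_ng_n\to0$ in $\Lloc$.
\end{lem}

\begin{proof}
Fix a ball $B$. In this proof constants may also depend on $B$ and on
$\sup\|g_n\|$. For $v\in V$ put $\nu_n^v=\int_B\rho^v_{n,x}\,dx$. This is an
absolutely continuous measure of mass $|B|$. By \eqref{av}, and since
$P_n[1_Bv]\to[1_Bv]$, we have, uniformly in $g$,
\begin{align}
\int\partial_vg\,d\nu_n^v&=\int_B\partial_vg+o(1)\|g\|,\label{flow}\\
\int_B|\partial_vT_ng|&\le\int|\partial_vg|\,d\nu_n^v+o(1)\|g\|.\label{dom}
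\end{align}

Suppose that $B\subset\{\|y\|<R\}$. Let $\ell$ be linear with
$\|\ell\|=\ell(v)=1$, and let $h(y)=(2R-\|y\|)_+$. Applying \eqref{flow} to
$\max(-h,\min(\ell,h))$ gives $\nu_n^v\{\|y\|>2R\}\to0$. In view of
\eqref{dom}, we may therefore multiply the $g_n$ by a fixed cut-off function.
So we assume that the open sets $S_n=\{g_n\ne0\}$ lie in a fixed ball and that
$0<|S_n|\to0$.

Choose $v_1,\dots,v_{2d-1}\in V$ so that any $d$ of them are linearly
independent. Let $u_n$ be given by Lemma~\ref{abp} for $S_n$, and put
$s_n(x)=\dist(x,\R^d\setminus S_n)$. Fix $0<\theta<1/2$ and define
\begin{align*}
h_{n,i}(x)&=\int(\partial_{v_i}u_n)(x+\theta s_n(x)z)\,\zeta(z)\,dz,\\
a_{n,i}(x)&=\int(\partial^2_{v_i}u_n)(x+\theta s_n(x)z)\,\zeta(z)\,dz.
\end{align*}
The maps $x\mapsto x+\theta s_n(x)z$ are bi-Lipschitz, so the chain rule
applies a.e. If $0\le H\le I$, then $|Hv|^2\le Hv\cdot v$. Consequently
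\[
\partial_{v_i}h_{n,i}\ge\tfrac12a_{n,i}-C\theta^2\quad\text{a.e.}
\]
The $h_{n,i}$ are uniformly Lipschitz and tend to $0$ locally uniformly. So
\eqref{flow} gives
\begin{equation}\label{small}
\limsup_n\int a_{n,i}\,d\nu_n^{v_i}\le C\theta^2.
\end{equation}

On $S_n$ the function $a_{n,i}$ is a smooth average of the bounded function
$\partial^2_{v_i}u_n$ over $B(x,\theta s_n(x))\subset S_n$. Hence
$|\nabla a_{n,i}|\le C/(\theta s_n)$ there. Since $\tr D^2u_n\ge1$ on $S_n$,
there is $\kappa=\kappa(E)>0$ such that at each point of $S_n$, among any $d$
of the numbers $a_{n,i}$, one is at least $2\kappa$. So at least $d$ of them
are at least $2\kappa$. For each set $J$ of $d$ indices put
\[
\pi_J=\prod_{i\in J}\min\{1,(a_{n,i}/\kappa-1)_+\},\qquad
g_{n,J}=g_n\,\pi_J\Big/\sum_{J'}\pi_{J'}\quad\text{on }S_n,
\]
and $g_{n,J}=0$ off $S_n$. The denominator is at least $1$, and
$|g_n|\le Cs_n$. Therefore $\|g_{n,J}\|\le C/\theta$ and $g_n=\sum_Jg_{n,J}$.

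If $i\in J$, then $\nabla g_{n,J}=0$ a.e.\ outside $\{a_{n,i}>\kappa\}$. By
\eqref{dom} and \eqref{small},
$\limsup_n\int_B|\partial_{v_i}T_ng_{n,J}|\le C\theta$. The vectors $v_i$,
$i\in J$, form a basis. Summing over $J$ we get
$\limsup_n\int_B|\nabla T_ng_n|\le C\theta$, and $\theta$ was arbitrary.
\end{proof}

We now introduce a weak measure of the size of $I-T$ at the unit scale. Let
$\mathcal A$ be the set of $f\in C_c^\infty(B_1)$ with $\|f\|_{C^3}\le1$. Let
$\mathcal B$ be the set of $b\in C_c^\infty(B_1;\R^d)$ with $\|b\|_{C^1}\le1$.
Put
\[
\Delta(T)=\sup\Big\{\Big|\int\nabla(f-Tf)\cdot b\Big|:\
f\in\mathcal A,\ b\in\mathcal B\Big\}.
\]
For an admissible sequence and a fixed $v\in V$, write
\[
\sigma_n(x)=\int\min(1,|y-x|^2)\,d\rho^v_{n,x}(y),\qquad
\beta_n(x)=\int_{|y-x|\le1}(y-x)\,d\rho^v_{n,x}(y).
\]

\begin{lem}\label{moments}
If $(T_n)$ is admissible and $0\le\chi\in C_c^\infty(B_1)$, then
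\[
\limsup_n\Big(\int\chi\sigma_n+\Big|\int\chi\beta_n\Big|\Big)
\le C_\chi\limsup_n\Delta(T_n).
\]
The constant $C_\chi$ depends only on $E$, $v$ and $\chi$. It stays bounded
when the supports of the functions $\chi$ lie in a fixed compact subset of
$B_1$ and their derivatives of each order are uniformly bounded.
\end{lem}

\begin{proof}
Let $F\in C_c^\infty(B_s)$, where $s$ is smaller than the distance from the
support of $\chi$ to $\partial B_1$. Let $\chi_0\in C_c^\infty(B_1)$ equal $1$
on that support. Expanding in a Fourier series in $x\in[-\pi,\pi]^d$, we get
\[
\chi(x)F(y-x)=\sum_{m\in\mathbb Z^d}\chi_0(x)e^{im\cdot x}f_m(y),
\]
where $f_m\in C_c^\infty(B_1)$ and $\|f_m\|_{C^3}$ decays faster than any
power of $|m|$. Apply the definition of $\Delta$ and \eqref{av} to the real and
imaginary parts of $f_m$ and of $\chi_0e^{im\cdot x}v$, and sum over $m$. This
gives
\[
\Big|\int\chi(x)\Big(\partial_vF(0)-\int\partial_vF(y-x)\,
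d\rho^v_{n,x}(y)\Big)dx\Big|\le C_{\chi,F}\,\Delta(T_n)+o(1).
\]

First take $F(z)=|v|^{-2}(v\cdot z)\phi(z)$, where $\phi\in C_c^\infty(B_s)$ is
radial and nonincreasing, $\phi(0)=1$ and $1-\phi(z)\ge c\min(1,|z|^2)$. Then
$\partial_vF(0)=1$ and $\partial_vF\le\phi$, which gives the estimate for
$\sigma_n$. Next take $F$ with $\partial_vF(z)=z_k$ near $0$. Then
$\partial_vF(z)=z_k1_{\{|z|\le1\}}+O(\min(1,|z|^2))$, which gives the estimate
for the $k$-th coordinate of $\beta_n$.
\end{proof}

Let $\mathcal G(x,r)$ be the set of $g\in C^1(\R^d)$ with $|\nabla g|\le1$ for
which there is a matrix $A$ of norm at most $1/r$ such that
\[
|\nabla g(y)-\nabla g(x)-A(y-x)|\le|y-x|^2/r^2,\qquad y\in\R^d.
\]
Put
\[
\Lambda_T(x,r)=\sup\{|\nabla(g-Tg)(x)|:\ g\in\mathcal G(x,r)\}.
\]
The following lemma is the main step. It is essential that the bound is linear
in $\delta$.

\begin{lem}\label{point}
There are $C_1$ and $0<c_1<1/2$, depending only on $E$, with the following
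property. For all $\delta,\tau>0$ there is $\eta>0$ such that every operator
$T$ with $\int_{B_{1/\eta}}\omega_T\le\eta$ and $\Delta(T)\le\delta$ satisfies
\[
|\{x\in B_{c_1}:\ \Lambda_T(x,1)>C_1\delta\}|\le\tau.
\]
\end{lem}

\begin{proof}
Let $(T_n)$ be admissible with $\Delta(T_n)\le\delta$. We must show that the
measure in question tends to $0$. Let $v$ be one of $d$ fixed independent
vectors in $V$. If $g\in\mathcal G(x,1)$, then by \eqref{av}
\[
|\partial_v(g-T_ng)(x)|\le C\big(\sigma_n(x)+|\beta_n(x)|+\alpha_n(x)\big).
\]
So it is enough to prove that $\sigma_n+|\beta_n|\le C\delta$ on some ball
$B_c$, outside sets whose measures tend to $0$.

Put $w_\xi(x)=e^{i\xi\cdot x}$ and
\[
\psi_n^\xi(x)=\int\big(1-e^{i\xi\cdot(y-x)}\big)\,d\rho^v_{n,x}(y).
\]
Then $|\psi_n^\xi|\le2$ and, for bounded $\xi$,
\begin{equation}\label{taylor}
\psi_n^\xi=-i\xi\cdot\beta_n+O(\sigma_n).
\end{equation}

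Let $\Xi$ be the set of $\xi$ such that $\xi\cdot v\ne0$ and $\xi^\perp$ meets
$V$. Since $d\ge2$ and $V$ generates an open cone, $\Xi$ is a nonempty open
cone, and $\xi^\perp$ is spanned by points of $V$ for every $\xi\in\Xi$.
Extend $T_n$ linearly to complex functions. Applying \eqref{av} in the
direction $v$ and in directions from $V\cap\xi^\perp$, we obtain for
$\xi\in\Xi$
\begin{equation}\label{ridge}
\nabla(w_\xi-T_nw_\xi)-i\xi\,w_\xi\,\psi_n^\xi\to0\quad\text{in }\Lloc.
\end{equation}
This has two consequences for limits along subsequences.
\begin{itemize}
\item[(i)] If $\psi_n^\xi\to\Psi$ weak$^*$, then $\xi w_\xi\Psi$ is a gradient.
Hence $\Psi(x)$ is a function of $\xi\cdot x$.
\item[(ii)] Let $\xi,\xi'\in\Xi$ be independent, and let $\psi_n^\xi\to\Psi$
and $\psi_n^{\xi'}\to\Psi'$ weak$^*$. Then
$\psi_n^\xi\,\overline{\psi_n^{\xi'}}\to\Psi\overline{\Psi'}$ weak$^*$, and the
same holds if each factor is translated by a fixed vector.
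\end{itemize}
Indeed, (ii) follows from \eqref{ridge} and the classical weak$^*$ continuity
of the minors
\[
\partial_jf\,\partial_kg-\partial_kf\,\partial_jg
=\partial_j(f\partial_kg)-\partial_k(f\partial_jg)
\]
along bounded sequences of Lipschitz functions.

Fix a small ball $U$ and a vector $p$ such that for every $\xi\in\overline U$
the vectors $\xi$, $\xi_1=\xi/2+p$ and $\xi_2=\xi/2-p$ belong to $\Xi$, and
$\xi_1,\xi_2$ are independent.

\smallskip
\emph{Step 1. There is $c>0$ such that for $\xi\in U$ every weak$^*$ cluster
point $\Psi$ of $(\psi_n^\xi)$ satisfies $|\Psi|\le C\delta$ on $B_{2c}$.}

If $|a|=|b|=1$, then
\[
|(1-ab)-(1-a)-(1-b)|=|1-a|\,|1-b|\le\Real(1-a)+\Real(1-b).
\]
Integrating, we get
\[
|\psi_n^\xi-\psi_n^{\xi_1}-\psi_n^{\xi_2}|
\le\Real\psi_n^{\xi_1}+\Real\psi_n^{\xi_2}.
\]
This inequality is convex, so it passes to weak$^*$ limits. By (i), the limits
along a suitable subsequence have the form $G(\xi\cdot x)$,
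$G_1(\xi_1\cdot x)$ and $G_2(\xi_2\cdot x)$. For a.e.\ $(s,t)\in\R^2$ we have
\[
|G(s+t)-G_1(s)-G_2(t)|\le\Real G_1(s)+\Real G_2(t).
\]
Let $\varphi$ be a smooth probability density on $\R$, supported close to $0$.
Fix $q=s+t$ and integrate against $\varphi(s)\,ds$. For a.e.\ $q$ this gives
\[
|G(q)|\le2\Big|\int G_1(s)\varphi(s)\,ds\Big|
+2\Big|\int G_2(t)\varphi(q-t)\,dt\Big|.
\]
For $|q|$ small, each integral on the right can be written as
$\int\chi(x)G_j(\xi_j\cdot x)\,dx$. Here $\chi\ge0$ is a product of bump
functions in suitable linear coordinates, supported in $B_{1/2}$, with
derivatives bounded uniformly in $q$ and $\xi\in U$. By \eqref{taylor} and
Lemma~\ref{moments}, both integrals are $O(\delta)$.

\smallskip
\emph{Step 2. Let $k$ be the constant $1$ or a coordinate function, and put
$Q_n=\int_U\psi_n^\xi\,k(\xi)\,d\xi$. Then $(|Q_n|-C\delta)_+\to0$ in
$L_1(B_c)$.}

Write $D_hf=f(\cdot+h)-f$, and fix a smooth compactly supported
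$\chi\ge1_{B_1}$. Then
\[
\int\chi|D_hQ_n|^2\le C\int_U\int_U
\Big|\int\chi\,D_h\psi_n^\xi\,\overline{D_h\psi_n^{\xi'}}\,dx\Big|
\,d\xi\,d\xi'.
\]
The inner integral is uniformly bounded. Let $\xi,\xi'$ be independent. By
(ii), every cluster point of the inner integral has the form
$\int\chi\,D_h\Psi\,\overline{D_h\Psi'}$, with $\Psi,\Psi'$ as in (i). Choose
$h^*\perp\xi'$ with $\xi\cdot h^*=\xi\cdot h$ and
$|h^*|\le C|h|/\sin\angle(\xi,\xi')$. Then $D_h\Psi=D_{h^*}\Psi$, and
$D_h\Psi'$ is invariant under translation by $h^*$. Hence
\[
\Big|\int\chi\,D_h\Psi\,\overline{D_h\Psi'}\Big|
=\Big|\int(D_{-h^*}\chi)\,\Psi\,\overline{D_h\Psi'}\Big|
\le\frac{C|h|}{\sin\angle(\xi,\xi')}.
\]
Almost all pairs $\xi,\xi'$ are independent. So Fatou's lemma and dominated
convergence give $\limsup_n\int_{B_1}|D_hQ_n|^2\to0$ as $h\to0$. With
$\zeta_s=s^{-d}\zeta(\cdot/s)$, it follows by Jensen's inequality and Fatou's
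lemma that
\[
\lim_{s\to0}\limsup_n\|Q_n-Q_n*\zeta_s\|_{L_2(B_1)}=0.
\]
On the other hand, for $s<c$ and $x\in B_c$, Step 1 and Fatou's lemma give
$\limsup_n|Q_n*\zeta_s(x)|\le C\delta$. The two statements together prove
Step~2.

\smallskip
Finally, $\int_U(1-\cos\xi\cdot z)\,d\xi\ge c\min(1,|z|^2)$ for all $z$. So
Step 2 with $k=1$ gives $\sigma_n\le C\delta$ on $B_c$, outside sets whose
measures tend to $0$. The Gram matrix of the coordinate functions in $L_2(U)$
is invertible. So Step 2 with the other choices of $k$, together with
\eqref{taylor}, gives the same bound for $|\beta_n|$.
\end{proof}

On the predual side a qualitative estimate will suffice.

\begin{lem}\label{pre}
For every $\tau>0$ there is $\delta>0$ such that every operator $T=P^*$ with
$\int_{B_{1/\delta}}\omega_T\le\delta$ and $\Delta(T)\le\delta$ satisfies
$\|(I-P)[b]\|\le\tau$ for all $b\in\mathcal B$.
\end{lem}

\begin{proof}
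Let $(T_n)$ be admissible with $\Delta(T_n)\to0$. The set $\mathcal B$ is
relatively compact in $L_1$. So it suffices to show that
$\nabla(g_n-T_ng_n)\to0$ weak$^*$ on $B_1$ whenever $\|g_n\|\le1$. Passing to a
subsequence, we may assume that $g_n\to g$ locally uniformly.

By Lemma~\ref{moments}, $\sigma_n\to0$ in $L_1(B_1)$ for each $v\in V$. Hence,
by \eqref{av}, $\nabla(f-T_nf)\to0$ in $L_1(B_1)$ for every smooth $f$ with
bounded first and second derivatives. Mollifying $g$ at scales which tend to
$0$ slowly enough, we find $f_n\to g$ locally uniformly, with $\|f_n\|\le1$
and $\nabla(f_n-T_nf_n)\to0$ in $L_1(B_1)$. Subtracting $f_n$ from $g_n$, we
reduce to the case where $(g_n)$ is bounded in $\Lip(E)$ and tends to $0$
locally uniformly.

Then $\nabla g_n\to0$ weak$^*$. Let $W$ be a weak$^*$ cluster point of
$\nabla T_ng_n$, and let $\phi\in C_c^\infty(B_1)$. By \eqref{av} and since
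$\sigma_n\to0$,
\[
\nabla T_n(\phi g_n)-\phi\nabla T_ng_n\to0\quad\text{in }L_1(B_1).
\]
Thus both $W$ and $\phi W$ are curl-free in $B_1$, so that
$\nabla\phi\wedge W=0$. As $\phi$ is arbitrary and $d\ge2$, we get $W=0$ on
$B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that for every $n$ there is a closed set $M_n$ of positive measure such
that $\F(M_n)$ has the $\pi_{1+1/n}$-property. After a translation and a
dilation at a density point, we may assume that $0\in M_n$ and
$|B_n\setminus M_n|\le1/n$.

Let $\Pi_n$ be the projection onto $\F(M_n)$ given by
Proposition~\ref{known}(b). We have $\Pi_n^*g=g$ on $M_n$, so the gradients of
these two functions agree a.e.\ on $M_n$. Therefore
\[
\|\Pi_n[b]-[b]\|\le(K+1)\|b1_{\R^d\setminus M_n}\|_1\to0
\]
for every $b\in L_1(\R^d;E)$. Since $\F(E)$ is separable, we can choose finite
rank projections $R_n$ on $\F(M_n)$, with $\|R_n\|\le1+1/n$, such that the
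projections $P_n=R_n\Pi_n$ tend strongly to the identity of $\F(E)$.

Put $T_n=P_n^*$. The restriction of $T_ng$ to $M_n$ is $R_n^*(g|_{M_n})$. So
$N_{T_n}\le1+1/n$ at almost every density point of $M_n$. By
Lemma~\ref{kernel}, $(T_n)$ is admissible.

\smallskip
\emph{Choice of scales.} The map $f\mapsto f_{x,r}=rf((\cdot-x)/r)$ is a
weak$^*$ continuous isometry of $\Lip(E)$. Define the operator $T^{x,r}$ by
$(T^{x,r}f)_{x,r}=Tf_{x,r}$. Then
\[
\omega_{T^{x,r}}(y)=\omega_T(x+ry),\qquad
\Lambda_{T^{x,r}}(y,1)=\Lambda_T(x+ry,r).
\]

Let $\tau>0$ be a small number, depending only on $E$, to be specified at the
end. Take $\delta<1$ as in Lemma~\ref{pre}. We may assume that
$\delta<\Delta(0)$, the value of $\Delta$ at the zero operator.

For fixed $n$, the function $\Delta(T_n^{x,r})$ is continuous in $(x,r)$. Since
$P_n$ has finite rank, Proposition~\ref{known}(a) shows that
$\|T_nf_{x,r}\|\to0$ as $r\to0$, uniformly in $x$ and in $f\in\mathcal A$. So
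$\Delta(T_n^{x,r})\to\Delta(0)$ uniformly in $x$. Hence
\[
r_n(x)=\max\{r\in(0,1]:\ \Delta(T_n^{x,r})\ge\delta\}
\]
is well defined, upper semicontinuous and bounded away from $0$.

Since $P_n\to I$ uniformly on compact sets, $r_n\to0$ locally uniformly as
$n\to\infty$. In particular, on any fixed ball and for large $n$,
\begin{equation}\label{stop}
\Delta(T_n^{x,r_n(x)})=\delta.
\end{equation}
Call $x$ \emph{$\eta$-good} if
$\int_{B_{1/\eta}}\omega_{T_n}(x+r_n(x)y)\,dy\le\eta$. Fix $\eta$ and $R$. The
union of the balls $B(x,r_n(x))$, taken over those $x\in B_R$ which are not
$\eta$-good, has measure tending to $0$. This follows from admissibility and
the weak type $(1,1)$ maximal inequality.

Let $Z_n$ be the set of points $y$ for which there is no $x$ such that
\begin{equation}\label{reg}
|y-x|<c_1r_n(x)\quad\text{and}\quad\Lambda_{T_n}(y,r_n(x))\le C_1\delta.
\end{equation}
We claim that $|Z_n\cap B_R|\to0$ for every $R$. Given $\tau'>0$, take $\eta$
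from Lemma~\ref{point} for $\delta$ and $\tau'$. By the Vitali lemma, the
$\eta$-good points of $B_R$ are covered by balls $B(x,c_1r_n(x))$, centred at
such points, with $\sum r_n(x)^d\le C(R+1)^d$. By \eqref{stop} and
Lemma~\ref{point}, $Z_n$ meets each of these balls in measure at most
$\tau'r_n(x)^d$. The claim follows.

\smallskip
\emph{The test function.} Call $x$ a \emph{peak} if
$r_n(y)\le r_n(x)+|y-x|$ for all $y$. Given $x_0\in B_1$, any maximizer $x$ of
$r_n(x)-|x-x_0|$ is a peak in $B_2$, and $x_0\in B(x,r_n(x))$. Apply the Vitali
lemma to the doubles of these balls, and discard the centres which are not
$\delta$-good. For large $n$ we obtain finitely many $\delta$-good peaks
$x_j\in B_2$, with radii $t_j=r_n(x_j)$, such that the balls $B(x_j,2t_j)$ are
disjoint and
\[
\Sigma_n:=\sum_jt_j^d\ge\tfrac12\,10^{-d}.
\]

By \eqref{stop} and Lemma~\ref{pre}, we can choose $f_j=f_{x_j,t_j}$ and
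$b_j=b((\cdot-x_j)/t_j)$, with $f\in\mathcal A$ and $b\in\mathcal B$ depending
on $j$, such that
\[
\langle f_j-T_nf_j,[b_j]\rangle\ge\tfrac12\delta t_j^d,\qquad
\|(I-P_n)[b_j]\|\le\tau t_j^d.
\]
For signs $\epsilon_j=\pm1$ put
\[
g_n=\sum_j\epsilon_jf_j,\qquad\mu_n=\sum_j\epsilon_j[b_j],\qquad
u_n=g_n-T_ng_n.
\]
Averaging over all choices of signs, we find one for which
\begin{equation}\label{lower}
\langle u_n,\mu_n\rangle\ge\tfrac12\delta\Sigma_n,\qquad
\|(I-P_n)\mu_n\|\le\tau\Sigma_n.
\end{equation}

Let $y\notin Z_n$, let $x$ be as in \eqref{reg}, and put $r=r_n(x)$. Each $x_j$
is a peak and $|x-y|<r/2$, so $r\le2(t_j+|y-x_j|)$ for every $j$. There is at
most one $j$ with $|y-x_j|<2t_j$. For this $j$ we have $r\le6t_j$, so
$f_j\in C\mathcal G(y,r)$. For every other $j$ we have $r\le3|y-x_j|$, so
$f_j$ vanishes on $B(y,r/6)$. The $f_j$ have disjoint supports and uniformly
bounded gradients. It follows that $g_n\in C\mathcal G(y,r)$. Hence
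\[
|\nabla u_n|\le C\delta\quad\text{a.e.\ outside }Z_n,\qquad\|u_n\|\le C.
\]

\smallskip
\emph{Conclusion.} We use the standard Lipschitz truncation (cf.~\cite{AF}).
Let $L_n\to\infty$ so slowly that the sets
$Y_n=\{y\in B_{L_n}:|\nabla u_n(y)|>C\delta\}$ satisfy $|Y_n|\to0$. Let
$\mathcal M$ be the Hardy--Littlewood maximal operator, and put
$H_n=\{y\in B_{L_n}:\mathcal M1_{Y_n}(y)\le\delta\}$. Then
$|B_{L_n}\setminus H_n|\to0$. The function
$m_n=\mathcal M(1_{B_{L_n}}|\nabla u_n|)$ is at most $C\delta$ on $H_n$, and
\[
|u_n(y)-u_n(y')|\le C|y-y'|\,(m_n(y)+m_n(y')),\qquad y,y'\in B_{L_n}.
\]
So $u_n|_{H_n}$ has an extension $\tilde u_n$ to $E$ with
$\|\tilde u_n\|\le C_2\delta$. The constant $C_2$ depends only on $E$, and not
on $\tau$ or $\delta$.

The function $u_n-\tilde u_n$ vanishes on $H_n$. So its gradient tends to $0$
in $\Lloc$, and by Lemma~\ref{ac} so does $\nabla T_n(u_n-\tilde u_n)$. The
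element $\mu_n$ is represented by a uniformly bounded vector field supported in
$B_3$. Finally, $T_nu_n=0$, because $T_n$ is a projection. Thus \eqref{lower}
yields
\begin{align*}
\tfrac12\delta\Sigma_n&\le\langle u_n-T_nu_n,\mu_n\rangle
=\langle\tilde u_n-T_n\tilde u_n,\mu_n\rangle+o(1)\\
&=\langle\tilde u_n,(I-P_n)\mu_n\rangle+o(1)
\le C_2\tau\,\delta\Sigma_n+o(1).
\end{align*}
Since $\Sigma_n$ is bounded away from $0$, the choice $\tau=1/(4C_2)$ gives a
contradiction.
\end{proof}

\begin{rem}
The identity $T_n^2=T_n$ is used only in the last display. It cannot be
dropped, since $\F(E)$ has the metric approximation property.
\end{rem}

\begin{rem}
A small change of the norm of $E$ changes each $\F(M)$ by a correspondingly
small Banach--Mazur distance. Since strictly convex norms are dense, the
conclusion of Theorem~\ref{main} holds for an open dense set of norms on
$\R^d$, $d\ge2$. This set includes all polyhedral norms sufficiently close to
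the Euclidean one. By \cite{LP} it does not include the $\ell_1$-norm. We do
not know exactly which norms are exceptional, and our proof gives no explicit
value of $\lambda$. Lemma~\ref{ac} depends on the dimension being finite, so
the method does not decide whether $\F(\ell_2)$ has a monotone basis.
\end{rem}

\end{document}
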